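\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\si{\sigma}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\de{\delta}
\def\Om{\Omega}
\def\div{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\dist{\operatorname{dist}}
\def\HH{\mathscr H^2}
\newcommand{\step}[2]{\par\medskip\noindent{\it #1 step:} #2\par\smallskip\noindent}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\title{Necessary and sufficient conditions for the isotropic realizability of current fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We characterize the regular divergence free fields $j$ in $\RR^3$ which have the form $\si\nabla u$ with a scalar conductivity $\si>0$. Besides Frobenius' condition $j\cdot\curl j=0$, the only obstruction is the unboundedness of the circulation of $(j\times\curl j)/|j|^2$ along paths orthogonal to $j$. Both $j$ and $\curl j$ may vanish, and the supremum of this circulation gives the least possible contrast of $\si$, in the space and in the torus. For non-vanishing fields we also characterize the existence of a $C^r$ conductivity. If $j$ is periodic and non-vanishing, Frobenius' condition alone yields a regular conductivity in $\RR^3$. For smooth such fields with a given asymptotic direction, it always yields a periodic conductivity if and only if this direction is Diophantine. Counter-examples show that Frobenius' condition is not sufficient for bounded non-periodic fields, for periodic fields with zeros, or in dimension four.
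\end{abstract}

\section{Introduction}
In an isotropic conductor the current $j$ and the potential $u$ are linked by
\begin{equation}\label{Ohm}
j=\si\nabla u,\qquad \div j=0,
\end{equation}
where the conductivity $\si$ is a positive function. In a periodic composite (see \cite{Mil}), $\si$ and $\nabla u$ are moreover periodic. The realizability problem reverses the usual point of view: one of the two fields is prescribed, and one looks for a material which produces it.

For electric fields, Briane, Milton and Treibergs \cite{BMT} proved that a regular gradient with $\inf|\nabla u|>0$ is always realizable in the whole space. Further results on that problem are in \cite{Bri1,Bri2}. Current fields were studied by Briane and Milton \cite{BM}. Here Frobenius' condition
\begin{equation}\label{Fro}
j\cdot\curl j=0\quad\mbox{in }\RR^3
\end{equation}
is necessary. It is locally sufficient where $j\neq0$, but not globally. Let $X_1,X_2,X_3$ be the flows of $j/|j|$, of $\curl j/|\curl j|$ and of
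\begin{equation}\label{eta}
\eta:=\frac{j\times\curl j}{|j|^2}.
\end{equation}
The main result of \cite{BM} is the following sufficient condition.

\begin{Thm}[\cite{BM}, Theorem 2.4]\label{thm.BM}
Let $j\in C^2(\RR^3)^3$ be divergence free and satisfy \eqref{Fro}. Assume that $j$ and $\curl j$ do not vanish, that $X_3$ is complete, and that for some $x_0$ the map $(t_1,t_2,t_3)\mapsto X_3(t_3,X_2(t_2,X_1(t_1,x_0)))$ is a $C^1$-diffeomorphism of $\RR^3$. Then \eqref{Ohm} holds with a positive $\si\in C^1(\RR^3)$.
\end{Thm}

Under the same hypotheses, Corollary 2.9 of \cite{BM} states that a periodic $j$ is realizable in the torus if and only if
\begin{equation}\label{flow}
\sup_{x\in\RR^3}\int_{-\infty}^{\infty}\frac{|\curl j|^2}{|j|^2}\big(X_3(s,x)\big)\,ds<\infty.
\end{equation}
These hypotheses are restrictive. In particular they exclude every field with a periodic $C^1$ conductivity, since $\curl j=\nabla\si\times\nabla u$ vanishes where $\si$ is maximal.

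We remove all of them. Call a path $\ga$ \emph{horizontal} if it avoids the zeros of $j$ and is orthogonal to $j$, and let $I(\ga)$ be the circulation of $\eta$ along $\ga$. For a divergence free $C^2$ field satisfying \eqref{Fro} we prove the following.
\begin{itemize}
\item There is a conductivity with $\ln\si$ locally bounded if and only if $I(\ga)$ is locally bounded in terms of the end points of $\ga$. The least value of $\sup\si/\inf\si$ is exactly $\exp(\sup I)$. If $j$ does not vanish and is $C^{r+1}$, there is a $C^r$ conductivity if and only if $I(\ga)$ is a $C^r$ function of the end points (Theorem~\ref{thm.space}).
\item If $j$ is periodic and does not vanish, then a regular conductivity always exists in $\RR^3$ (Theorem~\ref{thm.per}). Such a field has a well-defined asymptotic direction.
\item A periodic field is realizable in the torus if and only if $\sup I<\infty$ (Corollary~\ref{cor.torus}). This holds for all smooth non-vanishing fields with a given direction if and only if the direction is Diophantine (Theorem~\ref{thm.dio}).
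\end{itemize}
The second result fails if one drops periodicity (even when $0<\inf|j|\le\sup|j|<\infty$), if one allows zeros (even when $j$ is locally realizable everywhere), or if the dimension exceeds three. We also show that \eqref{flow} does not imply realizability in the torus, which answers the question left open in Remark~3.3 of \cite{BM}.

The horizontal paths sweep out the leaves of a foliation, and we borrow several tools from foliation theory. There $\eta$ is known as the Reeb form, and $e^{I(\ga)}$ measures the derivative of the holonomy along $\ga$. Global integrating factors of non-vanishing forms were studied by Haefliger and Reeb \cite{HR}, Boyling \cite{Boy}, and K\"uhnel and Neudert \cite{KN}. The criterion of \cite{KN} is combinatorial, and assumes that the foliation is of finite type and regular. Theorem~\ref{thm.space} needs no such assumption. Its bounded conductivity is given by a supremum formula in the manner of Gottschalk and Hedlund \cite{GH}, and its regular one by extension from chart to chart, as in \cite{HR}. The topological core of Theorem~\ref{thm.per}, namely that a taut foliation of the three-torus lifts to a line of leaves which stay close to parallel planes, belongs to the known theory of such foliations (see Plante \cite{Pla} and Potrie \cite{Pot}). We derive it from Novikov's theorem by a short flux argument; its consequence for current fields seems to have gone unnoticed. The positive half of Theorem~\ref{thm.dio} rests on a theorem of Fayad and Khanin \cite{FK}, and Moser \cite{Mos} proved a related perturbative result for minimal foliations. The negative half adapts the method of Anosov and Katok \cite{AK} to the constraint $\div j=0$, by means of laminations along equipotentials.

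Section~\ref{s.rea} contains the realizability results, first in the space and then in the torus. The counter-examples are gathered in Section~\ref{s.exa}.

\subsubsection*{Notations}
\begin{itemize}
\item $Y:=[0,1]^3$, and $\langle\cdot\rangle$ is the mean value over $Y$. Periodic means $\ZZ^3$-periodic, and the subscript $\sharp$ marks spaces of periodic functions.
\item $(e_1,e_2,e_3)$ is the canonical basis, $B_R(x)$ is the open ball of radius $R$ centered at $x$, and $\HH$ is the area measure.
\end{itemize}

\section{Results of isotropic realizability}\label{s.rea}
\subsection{Realizability in the whole space}

\begin{Def}
A \emph{current field} is a divergence free field $j\in C^2(\RR^3)^3$. A measurable function $\si>0$ is an \emph{admissible conductivity} for $j$ if $\ln\si\in L^\infty_{\rm loc}(\RR^3)$ and $j=\si\nabla u$ a.e.\ for a locally Lipschitz function $u$. The last requirement is equivalent to $\curl(\si^{-1}j)=0$ in the sense of distributions. The \emph{contrast} of $\si$ is $\operatorname{ess\,sup}\si/\operatorname{ess\,inf}\si$. A periodic $j$ is \emph{realizable in the torus} if it has a periodic admissible conductivity.
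\end{Def}

Condition \eqref{Fro} is necessary even for such rough conductivities. Indeed, testing $\curl(\si^{-1}j)=0$ against $\varphi j$ gives $\int\si^{-1}\varphi\,j\cdot\curl j\,dx=0$ for all $\varphi\in C^\infty_c(\RR^3)$.

Set $\Om:=\{j\neq0\}$. A \emph{horizontal path} is a continuous, piecewise $C^1$ map $\ga:[0,1]\to\Om$ with $j(\ga)\cdot\ga'=0$. Its \emph{action} is
\[
I(\ga):=\int_0^1\eta(\ga(s))\cdot\ga'(s)\,ds.
\]
The action is additive under concatenation, and changes sign when the path is reversed. Define
\[
M(R):=\sup\big\{I(\ga):\ \ga\mbox{ horizontal},\ |\ga(0)|\le R,\ |\ga(1)|\le R\big\},\qquad M:=\sup_{R>0}M(R),
\]
with $\sup\emptyset:=0$. These numbers lie in $[0,\infty]$.

\begin{Thm}\label{thm.space}
Let $j$ be a current field satisfying \eqref{Fro}.
\begin{itemize}
\item[$i)$] $j$ has an admissible conductivity if and only if $M(R)<\infty$ for every $R>0$.
\item[$ii)$] $j$ has an admissible conductivity of finite contrast if and only if $M<\infty$. The least contrast is then $e^M$, and it is attained by $\si=e^w$, where
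\begin{equation}\label{wopt}
w(x):=\sup\{I(\ga):\ \ga\mbox{ horizontal},\ \ga(1)=x\}\ \mbox{ in }\Om,\qquad w:=0\ \mbox{ outside }\Om.
\end{equation}
\item[$iii)$] Let $0\le r\le\infty$, and assume that $j$ is of class $C^{r+1}$ and does not vanish. Then $j$ has an admissible conductivity of class $C^r$ if and only if there exists $F\in C^r(\RR^3\times\RR^3)$ such that
\begin{equation}\label{F}
I(\ga)=F\big(\ga(0),\ga(1)\big)\quad\mbox{for every horizontal path }\ga.
\end{equation}
\end{itemize}
\end{Thm}

\begin{Rem}
The trajectories of $X_2$ and $X_3$ are horizontal. The action vanishes along $X_2$, and along $X_3$ it is the integral of $|\eta|^2=|\curl j|^2/|j|^2$. Thus \eqref{flow} is the condition $M<\infty$ restricted to the trajectories of $X_3$. Theorem~\ref{thm.BM} describes one situation in which the condition of $iii)$ holds with $r=1$. For fields with zeros, Theorem~\ref{thm.space} decides whether a conductivity exists, but we do not characterize when it can be chosen regular.
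\end{Rem}

We begin with some local facts. If $j=\mu\nabla t$ in an open subset of $\Om$, with $\mu>0$ of class $C^1$, then $\curl j=\nabla\ln\mu\times j$. So $\eta$ is the projection of $\nabla\ln\mu$ on $j^\perp$, and for any horizontal path in this subset
\begin{equation}\label{loc}
I(\ga)=\ln\mu(\ga(1))-\ln\mu(\ga(0)).
\end{equation}
By Frobenius' theorem, $\Om$ is covered by \emph{boxes}. A box is an open set $V$ mapped onto $(0,1)^2\times(0,1)$ by a chart $(z,t)$, defined near the compact set $\overline V\subset\Om$, such that $j=\mu\nabla t$ with $\mu>0$. The chart is as regular as $j$, and $\mu$ has one derivative less. The \emph{leaves} are the classes of points which can be joined by horizontal paths. A \emph{transversal} is a $C^1$ path $p$ with $j(p)\cdot p'>0$.

\begin{Lem}\label{lem.w}
Let $j$ satisfy \eqref{Fro}, and consider the identity
\begin{equation}\label{cob}
w(\ga(1))-w(\ga(0))=I(\ga)\quad\mbox{for every horizontal path }\ga.
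\end{equation}
If a locally bounded Borel function $w$ on $\RR^3$ satisfies \eqref{cob}, then $e^w$ is admissible. Conversely, if $e^w$ is admissible, then $w^*(x):=\lim_{\rho\to0}\operatorname{ess\,sup}_{B_\rho(x)}w$ satisfies \eqref{cob}. In that case the potential $u$ is constant on the leaves and strictly increasing along the transversals.
\end{Lem}

\begin{proof}
Assume \eqref{cob}. In a box, \eqref{loc} shows that $w-\ln\mu=f(t)$ for a bounded Borel function $f$, so that $e^{-w}j=e^{-f(t)}\nabla t$ is a gradient. Hence $\curl(e^{-w}j)=0$ in $\Om$. To cross the zeros of $j$, take a smooth function $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and set $\chi_\ep:=\chi(|j|/\ep)$. Then, in $\RR^3$,
\[
\curl(\chi_\ep e^{-w}j)=e^{-w}\,\nabla\chi_\ep\times j,\qquad |\nabla\chi_\ep\times j|\le C\,|Dj|\,1_{\{\ep\le|j|\le2\ep\}}.
\]
The bound tends to $0$ in $L^1_{\rm loc}$ by dominated convergence, while $\chi_\ep j\to j$ uniformly. Therefore $\curl(e^{-w}j)=0$ in $\RR^3$.

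Conversely, let $\nabla u=e^{-w}j$. In a box we have $\nabla u=e^{-w}\mu\nabla t$ a.e., so $u=U(t)$ with $U$ Lipschitz and $U'(t)=e^{-w}\mu>0$ a.e. This gives the assertion on $u$, and shows that $w-\ln\mu$ agrees a.e.\ with a function of $t$. Since $\mu$ is continuous, $w^*-\ln\mu$ is a function of $t$ at every point of the box. Now \eqref{cob} follows from \eqref{loc} by subdividing $\ga$.
\end{proof}

\begin{Lem}\label{lem.path}
Let $j_n\to j$ in $C^1_{\rm loc}$, let $\ga$ be horizontal for $j$, and let $x_n\to\ga(1)$. For large $n$ there are paths $\ga_n$, horizontal for $j_n$, with $\ga_n(1)=x_n$, which converge uniformly to $\ga$ and whose actions for $j_n$ converge to $I(\ga)$.
\end{Lem}

\begin{proof}
Let $P_n(x)$ be the orthogonal projection on $j_n(x)^\perp$, and solve $\ga_n'=P_n(\ga_n)\ga'$ with $\ga_n(1)=x_n$. The path $\ga$ solves the limit problem. By Gronwall's lemma $\ga_n\to\ga$ uniformly, hence also $\ga_n'\to\ga'$.
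\end{proof}

\begin{Lem}\label{lem.sep}
Assume that $j$ does not vanish and satisfies \eqref{Fro}, and that
\begin{equation}\label{T}
\mbox{no transversal meets a leaf twice.}
\end{equation}
Then each leaf $L$ is an embedded surface, closed in $\RR^3$. Its complement has two components, called the \emph{sides} of $L$. Both have boundary $L$, and along $L$ the field $j$ always points into the same one. Moreover, if $\Sigma$ is a connected union of leaves and $p$ is a transversal, then $p^{-1}(\Sigma)$ is an interval.
\end{Lem}

\begin{proof}
By \eqref{T}, $L$ meets each box in at most one slice $\{t=c\}$, so it is closed and embedded. The assertions on the sides are the Jordan--Brouwer theorem. If $s_1<s<s_2$, then $p(s_1)$ and $p(s_2)$ are on different sides of the leaf through $p(s)$. If $\Sigma$ contains these two points, it meets that leaf, and so contains it.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm.space}.}
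\step{First}{The conditions are necessary.}
Let $e^w$ be admissible. By Lemma~\ref{lem.w}, $M(R)$ is at most the essential oscillation of $w$ on $B_{R+1}(0)$. Hence $M(R)<\infty$, and the contrast of $e^w$ is at least $e^M$. If $w\in C^r$, then $w^*=w$, and \eqref{F} holds with $F(x,y):=w(y)-w(x)$.

\step{Second}{Sufficiency in $i)$ and $ii)$.}
Assume that $M(R)<\infty$ for all $R$, and choose a continuous function $m$ with $m(x)\ge M(|x|)$. Set $w:=0$ outside $\Om$, and
\[
w(x):=\sup\big\{I(\ga)-m(\ga(0)):\ \ga\mbox{ horizontal},\ \ga(1)=x\big\}\quad\mbox{for }x\in\Om.
\]
The constant path gives $w(x)\ge-m(x)$. Since $I(\ga)\le m(\ga(0))+m(\ga(1))$, we also have $w(x)\le m(x)$. By Lemma~\ref{lem.path} with $j_n=j$, the function $w$ is lower semicontinuous in $\Om$, hence Borel. Concatenation gives $w(\ga(1))\ge w(\ga(0))+I(\ga)$ for every horizontal $\ga$, and reversing $\ga$ gives equality. So $e^w$ is admissible by Lemma~\ref{lem.w}.

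If $M<\infty$, the same argument applies to \eqref{wopt}, for which $0\le w\le M$.

\step{Third}{Sufficiency in $iii)$.}
Assume \eqref{F}. By $i)$ there is an admissible conductivity. Its potential is constant on leaves and strictly increasing along transversals, so \eqref{T} holds.

Cover $\RR^3$ by boxes $V_1,V_2,\dots$, each of which meets the union of the preceding ones. Let $p_n:[0,1]\to\overline{V_n}$ be the central transversal of $V_n$, parametrized by the last coordinate. Let $S_n$ be the union of the leaves which meet $V_n$. The sets $S_n$ and $\Sigma_n:=S_1\cup\dots\cup S_n$ are open and connected. By \eqref{T}, the leaf of a point $x\in S_n$ contains exactly one point $p_n(t_n(x))$, and $0<t_n(x)<1$. Following a horizontal path through finitely many boxes, we see that $t_n$ is as regular as $j$, and that $j=\mu_n\nabla t_n$ in $S_n$ with $\mu_n>0$. In $V_n$ the functions $t_n,\mu_n$ are those of the box. In particular $\mu_n\circ p_n$ extends to a positive function in $C^r([0,1])$.

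We construct $w$ on $\Sigma_n$ by induction, in such a way that
\begin{equation}\label{ind}
w=\ln\mu_m+\psi_m(t_m)\ \mbox{ in }S_m,\quad\mbox{with }\psi_m\in C^r([0,1]),\quad\mbox{for all }m\le n.
\end{equation}
Start with $\psi_1:=0$, and assume \eqref{ind}. By Lemma~\ref{lem.sep}, the set $J$ of those $s\in(0,1)$ for which $p_{n+1}(s)\in\Sigma_n$ is a non-empty open interval. It is the union of the open intervals $J_m$, $m\le n$, defined in the same way from $S_m$. In $S_{n+1}\cap S_m$ we have $t_m=h_m(t_{n+1})$ for an increasing $C^{r+1}$ function $h_m:J_m\to(0,1)$, and $\mu_{n+1}=\mu_m\,h_m'(t_{n+1})$. Hence $w=\ln\mu_{n+1}+\psi(t_{n+1})$ in $S_{n+1}\cap\Sigma_n$, where $\psi\in C^r(J)$ is given by
\begin{equation}\label{psi}
\psi=\psi_m\circ h_m-\ln h_m'\quad\mbox{in }J_m.
\end{equation}
Apply \eqref{loc} in $S_m$, together with \eqref{F}, to a horizontal path from $p_{n+1}(s)$ to $p_m(h_m(s))$. We obtain
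\[
\ln h_m'(s)=G\big(s,h_m(s)\big)\quad\mbox{for }s\in J_m,
\]
where
\[
G(s,s'):=\ln\mu_{n+1}(p_{n+1}(s))-\ln\mu_m(p_m(s'))+F\big(p_{n+1}(s),p_m(s')\big)
\]
belongs to $C^r([0,1]^2)$. The bounded monotone function $h_m$ has limits at the ends of $J_m$, and this differential equation then shows that $h_m\in C^{r+1}(\overline{J_m})$ with $h_m'>0$. Each end of $J$ is an end of one of the finitely many $J_m$, so \eqref{psi} gives $\psi\in C^r(\overline J)$. Extend $\psi$ to a function $\psi_{n+1}\in C^r([0,1])$, using Borel's lemma if $r=\infty$. This yields \eqref{ind} for $n+1$.

The resulting function $w\in C^r(\RR^3)$ satisfies \eqref{cob} by \eqref{ind} and \eqref{loc}. So $e^w$ is admissible. \qed

\subsection{Realizability of periodic fields in the whole space}
For periodic non-vanishing current fields, the conditions of Theorem~\ref{thm.space} $i)$ and $iii)$ always hold. Unlike the previous proof, the next one uses $\div j=0$.

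\begin{Thm}\label{thm.per}
Let $1\le r\le\infty$, and let $j\in C^{r+1}_\sharp(Y)^3$ be a non-vanishing current field satisfying \eqref{Fro}. Then $j=\si\nabla u$ in $\RR^3$, with $\si\in C^r(\RR^3)$ positive and $u\in C^{r+1}(\RR^3)$. Moreover, $u$ can be chosen so that its level sets are the leaves, and $u(x)-\xi\cdot x$ is bounded for some $\xi\neq0$.
\end{Thm}

\begin{Rem}\label{rem.dir}
Each leaf thus lies in a slab orthogonal to $\xi$, and meets every line parallel to $\xi$. So it lies in no slab with another normal direction, and the line $\RR\xi$ depends only on $j$. We call it the \emph{direction} of $j$. When $j$ is realized in a periodic composite, this is the direction of the average electric field.
\end{Rem}

We use Novikov's theorem (\cite{Nov}; see also \cite{CC}, Vol.~II, Chapter~9): \emph{if a transversely oriented $C^2$ foliation by surfaces of a closed orientable three-manifold has a null-homotopic closed transversal, then it has a Reeb component; in particular, some compact leaf bounds a solid torus.}

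\medskip\noindent{\bf Proof of Theorem \ref{thm.per}.}
\step{First}{Condition \eqref{T} holds.}
A transversal which meets a leaf twice can be turned into a closed transversal, by the standard closing construction along a path in the leaf (\cite{CC}, Vol.~I, Section~3.3). Its projection on $\RR^3/\ZZ^3$ is null-homotopic, so some leaf in $\RR^3/\ZZ^3$ bounds a solid torus. On this boundary $j$ is normal and non-zero, so its flux is non-zero. This contradicts $\div j=0$. Hence Lemma~\ref{lem.sep} applies.

\step{Second}{Flux estimates.}
Let $A$ be a side of a leaf $L$, and let $x\in L$. Set $\kappa:=\max|j|/\min|j|$, and let $v(R)>0$ be the volume of $A\cap B_R(x)$. On $L$ the normal component of $j$ has modulus $|j|$ and a constant sign. The divergence theorem in $A\cap B_R(x)$ therefore gives, for a.e.\ $R$,
\begin{equation}\label{area}
\HH\big(L\cap B_R(x)\big)\le\kappa\,\HH\big(A\cap\partial B_R(x)\big)=\kappa\,v'(R)\le4\pi\kappa R^2.
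\end{equation}
By the isoperimetric inequality, $v^{2/3}\le(1+\kappa)v'$. Hence
\begin{equation}\label{vol}
v(R)\ge\theta R^3\quad\mbox{for all }R>0,\qquad\theta:=(3+3\kappa)^{-3}.
\end{equation}
We draw two consequences.
\begin{itemize}
\item[(a)] A family of pairwise disjoint sides has at most $4\pi/(3\theta)$ members. This follows by letting $R\to\infty$ in \eqref{vol}.
\item[(b)] Each side contains arbitrarily large balls. Indeed, \eqref{vol} for both sides and the relative isoperimetric inequality give $\HH(L\cap B_1(y))\ge c>0$ for all $y\in L$. By \eqref{area}, $L\cap B_R(x)$ is then covered by $O(R^2)$ balls of radius $2$. So for fixed $\rho$, the points of $B_R(x)$ within distance $\rho$ of $L$ fill a volume $O(R^2)$. By \eqref{vol}, some point of $A$ is at distance more than $\rho$ from $L$.
\end{itemize}

\step{Third}{There are no three pairwise disjoint sides.}
The argument follows Hopf's count of the ends of a group \cite{Hop}. By (a), there is a family $A_1,\dots,A_n$ of pairwise disjoint sides with $n$ maximal. Let $L_i:=\partial A_i$. By (b), there is $k\in\ZZ^3$ such that every $L_i+k$ meets $A_1$. By periodicity $L_i+k$ is a leaf. It is connected and different from $L_1$, so it lies in $A_1$. The connected set $\RR^3\setminus A_1$ thus avoids $\partial(A_i+k)$, and is either contained in $A_i+k$ or disjoint from it. The first case occurs for at most one $i$. So at least $n-1$ of the sides $A_i+k$ lie in $A_1$. Together with $A_2,\dots,A_n$ they form $2n-2$ pairwise disjoint sides. Therefore $2n-2\le n$, that is, $n\le2$.

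\step{Fourth}{Construction of the potential.}
By \eqref{T}, the central transversals of the boxes are charts on the space of leaves. They make it a connected second countable $C^{r+1}$ manifold of dimension one. We claim that it is Hausdorff.

Otherwise there are distinct leaves $L_1\ni x$ and $L_2\ni y$, and leaves $L^n$ containing points $x_n\to x$ and $y_n\to y$. Let $A_1$ be the side of $L_1$ which does not contain $L_2$, and define $A_2$ symmetrically. The connected set $\overline{A_1}$ avoids $L_2$ and contains $L_1$, so it is disjoint from $A_2$. For large $n$, the leaf $L^n$ meets the side of $L_1$ containing $y$, so it avoids $\overline{A_1}$. Likewise it avoids $\overline{A_2}$. Moreover, no leaf has $x$ and $y$ on different sides, since it would then separate $x_n$ from $y_n$ for large $n$, although these points lie on one leaf. Hence, for a fixed large $n$, the sets $\overline{A_1}$ and $\overline{A_2}$ lie on the same side of $L^n$. The other side is disjoint from $A_1$ and $A_2$, which contradicts the third step.

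The space of leaves is thus diffeomorphic to a line or a circle. Each of its points disconnects it, so it is a line. The quotient map is then a $C^{r+1}$ function $u$ from $\RR^3$ onto $\RR$, without critical points, whose level sets are the leaves. Up to a change of sign of $u$, we get $j=\si\nabla u$ with $\si:=|j|/|\nabla u|\in C^r(\RR^3)$.

\step{Fifth}{The direction.}
Integer translations permute the leaves. So $u(x+k)=h_k(u(x))$, where $k\mapsto h_k$ is an action of $\ZZ^3$ by increasing $C^{r+1}$ diffeomorphisms of $\RR$. This action has no fixed point, since a periodic leaf would have an area of order at least $R^3$ in $B_R(x)$, contrary to \eqref{area}.

It follows that one of $h_{e_1},h_{e_2},h_{e_3}$ has no fixed point. Indeed, let $t$ be fixed by $h_{e_1},\dots,h_{e_{i-1}}$, and suppose that $h_{e_i}$ has a fixed point. Then one of the two monotone sequences $h_{e_i}^{\pm n}(t)$ is bounded, and its limit is fixed by $h_{e_1},\dots,h_{e_i}$. If all three maps had fixed points, induction would give a common one.

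After permuting and reflecting the coordinates, we may assume that $h_{e_3}(t)>t$ for all $t$. The quotient of $\RR$ by $h_{e_3}$ is a circle. Composing $u$ with an increasing $C^{r+1}$ diffeomorphism of $\RR$, we may therefore assume that $h_{e_3}(t)=t+1$. The $h_k$ are now lifts of commuting circle diffeomorphisms. The translation number is additive on commuting lifts, so that of $h_k$ is $\xi\cdot k$, where
\begin{equation}\label{xi}
\xi=(\theta_1,\theta_2,1),\qquad\theta_i:=\mbox{translation number of }h_{e_i}.
\end{equation}
Since $|h_k(t)-t-\xi\cdot k|\le1$ for all $t$ and $k$, the function $u(x)-\xi\cdot x$ is bounded. \qed

\subsection{Isotropic realizability in the torus}
If $j$ is periodic, so is the function \eqref{wopt}. Theorem~\ref{thm.space} $ii)$ therefore gives a complete criterion.

\begin{Cor}\label{cor.torus}
A periodic current field, with or without zeros, is realizable in the torus if and only if \eqref{Fro} holds and $M<\infty$. The least contrast of a periodic admissible conductivity is then $e^M$.
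\end{Cor}

We now determine when the condition $M<\infty$ is automatic. A vector $\xi\neq0$ is \emph{rational} if it is parallel to a non-zero integer vector. It is \emph{Diophantine} if there are $c,\tau>0$ such that
\begin{equation}\label{dio}
|k\times\xi|\ge c\,|k|^{-\tau}\quad\mbox{for all }k\in\ZZ^3\setminus\{0\}.
\end{equation}
For a unit vector $\xi$, let $\mathscr C_\xi$ be the set of the non-vanishing current fields in $C^\infty_\sharp(Y)^3$ which satisfy \eqref{Fro} and have the direction $\RR\xi$.

\begin{Thm}\label{thm.dio}
Let $\xi$ be a unit vector.
\begin{itemize}
\item[$i)$] If $\xi$ is Diophantine, then every $j\in\mathscr C_\xi$ is realizable in the torus with a conductivity in $C^\infty_\sharp(Y)$. Up to a constant factor, this is its only periodic admissible conductivity.
\item[$ii)$] If $\xi$ is not Diophantine, then there are fields $j\in\mathscr C_\xi$, arbitrarily close to the constant field $\xi$ in the $C^\infty$ topology, for which $M=\infty$. They are not realizable in the torus.
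\end{itemize}
\end{Thm}

\begin{Rem}
The exceptional unit vectors form a set of Hausdorff dimension zero. Indeed, for each $\tau$, each of them lies in infinitely many of the spherical caps $\{|k\times\xi|\le|k|^{-\tau}\}$, whose diameters are $O(|k|^{-\tau-1})$.
\end{Rem}

We use Theorem~1 of \cite{FK}: \emph{let $f_1,f_2$ be commuting orientation preserving $C^\infty$ diffeomorphisms of $\RR/\ZZ$, whose rotation numbers satisfy $\max_i\dist(q\theta_i,\ZZ)\ge c\,|q|^{-\tau}$ for some $c,\tau>0$ and all integers $q\neq0$. Then a single orientation preserving $C^\infty$ diffeomorphism conjugates each $f_i$ to the rotation by $\theta_i$.}

\medskip\noindent{\bf Proof of Theorem \ref{thm.dio}.}
\step{First}{Uniqueness.}
Let $j=\si\nabla v$ be a non-vanishing current field with $\si$ and $\nabla v$ smooth and periodic, and assume that $\lambda:=\langle\nabla v\rangle$ is non-zero and not rational. We claim that any periodic admissible conductivity $\tilde\si$ is a multiple of $\si$. With $u$ from Theorem~\ref{thm.per}, $v$ is a function of $u$ with positive derivative, so the level sets of $v$ are the leaves. By Lemma~\ref{lem.w}, the potential associated with $\tilde\si$ has the form $U(v)$, with $U$ locally Lipschitz. Thus $\si/\tilde\si=U'(v)$ a.e. By periodicity, $U'$ is invariant under the translations by $\lambda\cdot k$, $k\in\ZZ^3$. These form a dense subgroup of $\RR$, so $U'$ is a.e.\ constant.

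\step{Second}{Proof of $i)$.}
Take $u$ and $\xi':=(\theta_1,\theta_2,1)$ as in \eqref{xi}. The vector $\xi'$ is parallel to $\xi$, hence Diophantine. For an integer $q\neq0$ let $k:=(p_1,p_2,q)$, where $p_i$ is an integer nearest to $q\theta_i$. Then $|k|\le C|q|$ and
\[
|k\times\xi'|=|(k-q\xi')\times\xi'|\le C\max_i\dist(q\theta_i,\ZZ).
\]
So the theorem of Fayad and Khanin applies to the circle maps induced by $h_{e_1}$ and $h_{e_2}$. Let $\Phi$ be a lift of the conjugacy, and set $v:=\Phi(u)$. Then $v(x+k)=v(x)+\xi'\cdot k$ for all $k\in\ZZ^3$. Hence $\nabla v$ and the conductivity $|j|/|\nabla v|$ are smooth and periodic. Uniqueness follows from the first step.

\step{Third}{Proof of $ii)$ for rational $\xi$.}
Write $\xi=k/|k|$ with $k\in\ZZ^3$, and let $\zeta$ be a unit vector orthogonal to $\xi$. The field $j:=\xi+\ep\sin(2\pi k\cdot x)\,\zeta$ is divergence free and satisfies \eqref{Fro}. The plane $\xi^\perp$ is a leaf, so $j\in\mathscr C_\xi$. On this plane $\eta=-2\pi\ep|k|\zeta$, so $M=\infty$ for $\ep\neq0$.

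\step{Fourth}{Increasing the contrast by lamination.}
From now on $\xi$ is neither rational nor Diophantine. Let $\mathscr A$ be the set of the current fields $j=\si\nabla v$ such that $\si>0$ and $\nabla v$ are smooth and periodic, $\langle\nabla v\rangle=\xi$, and $\max|j-\xi|<1/2$. It contains the constant field $\xi$. By the first step and Corollary~\ref{cor.torus}, the contrast of such a $\si$ equals $e^{M(j)}$, where $M(j)$ denotes the number $M$ attached to $j$. We claim that, for every $K>0$ and every integer $r\ge0$, each $j\in\mathscr A$ is a $C^r$ limit of fields $j'\in\mathscr A$ with $M(j')>K$.

Let $\si$ be the conductivity of $j$. For $\lambda\in\RR^3$, let $u_\lambda$ be the smooth solution of the cell problem
\[
\div(\si\nabla u_\lambda)=0,\qquad u_\lambda-\lambda\cdot x\ \mbox{ periodic with zero mean}.
\]
It is linear in $\lambda$, and $j=\si\nabla u_\xi$. Fix a smooth $1$-periodic function $b>0$ with $\int_0^1b^{-1}=1$, whose contrast exceeds $e^K$ times that of $\si$. By the assumption on $\xi$, there are arbitrarily large $k\in\ZZ^3$ such that $\nu:=k/|k|$ satisfies
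\begin{equation}\label{nu}
|\nu-\xi|\le|k|^{-r-2}.
\end{equation}
The function $|k|u_\nu-k\cdot x$ is periodic. Hence
\[
\si_k:=\si\,b(|k|u_\nu)
\]
is smooth and periodic. Its contrast exceeds $e^K$, because $u_\nu$ takes all real values. Let $v_\lambda$ solve the cell problem for $\si_k$. If $\mathcal B$ is a primitive of $1/b$, then $v_\nu=|k|^{-1}\mathcal B(|k|u_\nu)$ up to a constant, and $\si_k\nabla v_\nu=\si\nabla u_\nu$. In other words, the lamination does not change the current for the applied field $\nu$. By linearity, $j':=\si_k\nabla v_\xi$ satisfies
\begin{equation}\label{diff}
j'-j=\si\nabla u_{\nu-\xi}+\si_k\nabla v_{\xi-\nu}.
\end{equation}

The functions $\si_k^{\pm1}$ are bounded uniformly in $k$, so $\|\nabla v_\lambda\|_{L^2(Y)}\le C|\lambda|$. All the derivatives of $y\mapsto\si_k(y/|k|)$ are also bounded uniformly in $k$. The interior elliptic estimates, applied on balls of radius $1/(2|k|)$ after rescaling, give
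\[
\|\si_k\nabla v_\lambda\|_{C^r}\le C\,|k|^{r+3/2}\,\|\nabla v_\lambda\|_{L^2(Y)}\le C\,|k|^{r+3/2}\,|\lambda|,
\]
with $C$ independent of $k$. By \eqref{nu} and \eqref{diff}, $\|j'-j\|_{C^r}\le C|k|^{-1/2}$. For large $k$ we thus have $j'\in\mathscr A$, and $M(j')>K$. This proves the claim.

\step{Fifth}{End of the proof of $ii)$.}
Let $\mathscr X$ be the closure of $\mathscr A$ in the Fr\'echet space $C^\infty_\sharp(Y)^3$. Its elements are non-vanishing current fields satisfying \eqref{Fro}. By Lemma~\ref{lem.path}, the sets $\{j\in\mathscr X:M(j)\le K\}$ are closed. By the fourth step they have empty interior. Baire's theorem then shows that $M=\infty$ on a dense subset of $\mathscr X$.

It remains to check that $\mathscr X\subset\mathscr C_\xi$. Let $j=\si\nabla v\in\mathscr A$, and let $x,y$ lie on one leaf. Choose $k\in\ZZ^3$ such that $y-x-k=4\xi+e$ with $|e|\le1$. Since $j\cdot(4\xi+e)>2-3/2>0$ everywhere, we have
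\[
v(x)=v(y)>v(x+k)=v(x)+\xi\cdot k.
\]
Hence $\xi\cdot k<0$, and $\xi\cdot(y-x)\le5$. By Lemma~\ref{lem.path}, the bound $|\xi\cdot(\ga(1)-\ga(0))|\le5$ extends to the horizontal paths of every $j\in\mathscr X$. By Remark~\ref{rem.dir}, these fields have the direction $\RR\xi$. \qed

\section{Examples and counter-examples}\label{s.exa}
The first two subsections show that the hypotheses of Theorem~\ref{thm.per} cannot be dropped. The third concerns condition \eqref{flow}. Coordinates are written $(x,y,z)$, except in Section~\ref{ss.four}.

\subsection{A bounded field without admissible conductivity}
For electric fields, the bound $\inf|\nabla u|>0$ suffices for realizability in the space \cite{BMT}. The counter-example of \cite{BM} for current fields is unbounded. In fact, even two-sided bounds are not enough.

\begin{Pro}\label{pro.bdd}
There is a smooth current field satisfying \eqref{Fro} and $0<\inf|j|\le\sup|j|<\infty$ which has no admissible conductivity.
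\end{Pro}

\begin{proof}
Set
\[
a(x,y):=\frac{x^2-y^2}{2}+\frac{x^4-y^4}{4},\qquad\rho(x,y):=(1+x^2+y^2)^{-3/2}.
\]
We have $\Delta a=3(x^2-y^2)$ and $x\,\partial_xa+y\,\partial_ya=(x^2-y^2)(1+x^2+y^2)$, hence $\div(\rho\nabla a)=0$. Choose two smooth bounded functions $g_\pm$ on $\RR$, positive on $(-\infty,1)$ and equal to $1$ on $(-\infty,1/2]$, such that
\[
g_+(t)=1-t\quad\mbox{and}\quad g_-(t)=2(1-t)\quad\mbox{for $t$ near }1.
\]
Define $G(x,y):=g_\pm(a(x,y))$ for $\pm x\ge0$. This function is smooth, since $a(0,y)\le0$. Let
\[
j:=\rho\,\big(x+x^3,\ -y-y^3,\ G\big)=\rho\,(\partial_xa,\partial_ya,G).
\]
This field is divergence free. It satisfies \eqref{Fro} because $G$ is locally a function of $a$. The function $\rho|\nabla a|$ is bounded, and is bounded below outside any disc centered at the origin, while $G=1$ near the origin. This gives the bounds on $|j|$.

In the region $\{a<1\}$ we have $j=\rho\,G\,\nabla(z+\phi)$, where $\phi:=\int_0^{a}dt/g_\pm(t)$ for $\pm x\ge0$. For large $c$, let $x_-<0<x_+$ be the points where $\phi(x_\pm,0)=c$. The path
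\[
x\mapsto\big(x,\,0,\,c-\phi(x,0)\big),\qquad x_-\le x\le x_+,
\]
is horizontal, and its end points $(x_\pm,0,0)$ remain bounded as $c\to\infty$. By the choice of $g_\pm$, we have $G(x_+,0)=C_+e^{-c}$ and $G(x_-,0)=C_-e^{-2c}$ with constants $C_\pm>0$. By \eqref{loc}, the action of the path is $c+O(1)$. So $M(R)=\infty$ for large $R$, and Theorem~\ref{thm.space} $i)$ concludes the proof.
\end{proof}

\begin{Rem}
The same computation shows that $\div j=0$ is needed in Theorem~\ref{thm.per}. The periodic field $j:=(\cos2\pi x,\,(2+\cos2\pi x)\sin2\pi x,\,0)$ does not vanish and satisfies \eqref{Fro}. For $0<x<1/2$ it equals $j_2\nabla(y+\phi(x))$, with $\phi'=j_1/j_2$. The horizontal curve $\{y+\phi(x)=-c,\ z=0\}$ meets $\{y=0\}$ at two points, where $j_2$ is of order $e^{-6\pi c}$ and $e^{-2\pi c}$ respectively. The action between them is $4\pi c+O(1)$, so no conductivity exists.
\end{Rem}

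\subsection{Periodic fields with zeros, and higher dimensions}\label{ss.four}
In $\RR^d$, Frobenius' condition for a field $J$ reads $\omega\wedge d\omega=0$, where $\omega:=\sum_iJ_i\,dx_i$. Admissible conductivities are defined as before.

\begin{Pro}\label{pro.four}
\begin{itemize}
\item[$i)$] There is a smooth periodic current field in $\RR^3$ which has a smooth positive conductivity near every point, but no admissible conductivity in $\RR^3$.
\item[$ii)$] For every $d\ge4$, there is a smooth $\ZZ^d$-periodic non-vanishing divergence free field which satisfies Frobenius' condition and has no admissible conductivity in $\RR^d$.
\end{itemize}
\end{Pro}

We first produce an equipotential with a handle, and then create a non-zero action around this handle. The first step uses highly conducting linked rings, a device employed by Briane, Milton and Nesi \cite{BMN} for another purpose.

\medskip\noindent{\bf Proof of Proposition \ref{pro.four}.}
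\step{First}{An equipotential which separates two linked circles.}
Let $\Gamma_1,\Gamma_2$ be two linked circles in an open ball $B$ whose closure lies in $(0,1/2)\times(0,1)^2$. Inside this parallelepiped, join $\Gamma_1$ to the plane $\{x_1=0\}$ and $\Gamma_2$ to the plane $\{x_1=1/2\}$ by arcs. Do this so as to obtain two disjoint connected subsets of the torus, each made of a plane, an arc and a circle. Let $K_1,K_2$ be thin connected open neighborhoods of these sets, with disjoint closures. Take $\chi\in C^\infty_\sharp(Y)$, $\chi\ge0$, positive exactly on $K_1\cup K_2$ and equal to $1$ near the circles.

Let $a_n$ minimize $\int_Y(1+n\chi)|\nabla a|^2$ among the functions $a$ such that $a-x_1\in H^1_\sharp(Y)$ has zero mean. Some of these functions satisfy $\nabla a=0$ in $K_1\cup K_2$. By comparison with them and lower semicontinuity, $a_n$ converges weakly in $H^1(Y)$ to the minimizer $a_\infty$ of $\int_Y|\nabla a|^2$ under this constraint.

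A constrained function takes a constant value $t_1$ on $\{x_1=0\}\cup\Gamma_1$, a constant value $t_2$ on $\{x_1=1/2\}\cup\Gamma_2$, and the value $t_1+1$ on $\{x_1=1\}$. For given $t_1,t_2$, the least energy in the two half-cells is
\[
c\,(t_2-t_1)^2+c'\,(t_1+1-t_2)^2,
\]
with capacities $c,c'\in(0,\infty)$. Hence $0<t_2-t_1<1$ for $a_\infty$. The $a_n$ are harmonic in a fixed neighborhood of the circles, so they converge uniformly on $\Gamma_1\cup\Gamma_2$.

Fix a large $n$, and set $\si:=1+n\chi$. Subtract from $a_n$ a regular value close to $(t_1+t_2)/2$, which exists by Sard's theorem. We obtain a smooth function $a$ such that
\[
\div(\si\nabla a)=0,\qquad a-x_1\mbox{ is periodic},\qquad-1<a<0\ \mbox{ on }\Gamma_1,\qquad a>0\ \mbox{ on }\Gamma_2,
\]
and all integers are regular values of $a$. By compactness of the torus there is $\de\in(0,1/6)$ such that the periodic closed set $N:=\{\dist(a,\ZZ)\le3\de\}$ contains no critical point of $a$ and does not meet $\Gamma_1$, and such that $a>3\de$ on $\Gamma_2$.

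\step{Second}{Construction of the field.}
The Biot--Savart field of $\Gamma_1$ is curl free outside $\Gamma_1$, and has a non-zero circulation along $\Gamma_2$. It is a gradient outside $\overline B$. Cutting off its potential there, we obtain a field $\beta_0$ with the same two properties and with support in $(0,1)^3$. The periodic field $\beta:=\sum_{k\in\ZZ^3}\beta_0(\cdot-k)$ is smooth and curl free near $N$.

Let $g$ be a smooth $1$-periodic function with support in $(-\de,\de)+\ZZ$, such that $g(0)=0$ and $g'(0)=1$. If $\max|\psi|<\de$, then $g(a+\psi)$ has its support in the interior of $N$. So the map
\[
(\ep,\psi)\mapsto\div\big[\si\big(\nabla\psi+\ep\,g(a+\psi)\,\beta\big)\big]
\]
is of class $C^1$ near $(0,0)$, from $\RR\times C^{2,1/2}_\sharp$ to $C^{0,1/2}_\sharp$, where both H\"older spaces consist of functions with zero mean. Its derivative in $\psi$ at $(0,0)$ is $\div(\si\nabla\,\cdot\,)$, which is an isomorphism by Schauder theory. The implicit function theorem gives zeros $(\ep,\psi_\ep)$ with $\psi_\ep\to0$ as $\ep\to0$, and $\psi_\ep$ is smooth by elliptic regularity. Set $a_\ep:=a+\psi_\ep$ and
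\[
j:=\si\big(\nabla a_\ep+\ep\,g(a_\ep)\,\beta\big).
\]
Fix $\ep\neq0$ so small that $\max|\psi_\ep|<\de$, and that neither $\nabla a_\ep$ nor $j$ vanishes in $N$. Then $j$ is a smooth periodic current field. It satisfies \eqref{Fro}, because $\curl(\si^{-1}j)=\ep\,g'(a_\ep)\,\nabla a_\ep\times\beta$. It has a smooth conductivity near each point of $N$ by Frobenius' theorem, and it equals $\si\nabla a_\ep$ near every other point.

\step{Third}{A horizontal loop with non-zero action.}
On the surface $S:=\{a_\ep=0\}$ we have $j=\si\nabla a_\ep\neq0$ and $\curl j=(\nabla\ln\si-\ep\beta)\times j$. So every loop $\ga$ in $S$ is horizontal, and
\begin{equation}\label{loop}
I(\ga)=-\,\ep\oint_\ga\beta.
\end{equation}
The open sets $U^+:=\{a_\ep>-\de\}$ and $U^-:=\{a_\ep<\de\}$ cover $\RR^3$. Their intersection lies in $N$, and retracts by deformation onto $S$ along the gradient lines of $a_\ep$. Write $\beta=\beta^++\beta^-$, where $\beta^+$ collects the terms with $k_1\le0$. On $\Gamma_1+k$ we have $a_\ep<-2\de$ if $k_1\le0$, and $a_\ep>2\de$ if $k_1\ge1$. So $\beta^\pm$ is smooth and curl free in $U^\pm$. Moreover $\beta^+$ is not a gradient in $U^+$, which contains $\Gamma_2$.

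Since $H^1(\RR^3)=0$, the Mayer--Vietoris map $H^1(U^+)\oplus H^1(U^-)\to H^1(U^+\cap U^-)$ in de Rham cohomology is injective. Therefore $\beta$ is not a gradient in $U^+\cap U^-$, and \eqref{loop} is non-zero for some loop in $S$. This is incompatible with \eqref{cob}, and $i)$ follows from Lemma~\ref{lem.w}.

\step{Fourth}{Removing the zeros.}
Let $g_0$ be a smooth $1$-periodic function which vanishes exactly on $[-\de,\de]+\ZZ$. For $x\in\RR^3$, define
\[
J(x,x_4,\dots,x_d):=\big(j(x),\ \si(x)\,g_0(a_\ep(x)),\ 0,\dots,0\big).
\]
This field is smooth, periodic and divergence free. Where $g_0(a_\ep)=0$ we have $x\in N$, hence $j\neq0$. So $J$ does not vanish. The supports of $g$ and $g_0$ are disjoint, so locally $\omega=\si\,(da_\ep+f(a_\ep)\,\alpha)$ for a function $f$ and a closed form $\alpha$. Hence $\omega\wedge d\omega=0$. Finally, an admissible conductivity for $J$ would restrict to an admissible conductivity for $j$, for a.e.\ $(x_4,\dots,x_d)$. This contradicts $i)$. \qed

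\subsection{The bound along the third flow is not sufficient}
Remark~3.3 of \cite{BM} leaves open whether, for a planar field, \eqref{flow} implies the criterion given there for realizability in the torus. The answer is negative.

\begin{Pro}
Let $v(x,y):=y+\frac1{20}\cos(2\pi x)\sin^4(\pi y)$. The periodic non-vanishing current field $j:=(-\partial_yv,\partial_xv,0)$ satisfies \eqref{Fro} and \eqref{flow}, but it is not realizable in the torus.
\end{Pro}

\begin{proof}
We have $\partial_yv>0$, $\curl j=\Delta v\,e_3$ and $\eta=\Delta v\,\nabla v/|\nabla v|^2$. Since $\Delta v=0$ for $y\in\ZZ$, each trajectory of $X_3$ stays in a slab $\{n\le y\le n+1\}$. Along a non-constant trajectory $\Delta v$ does not vanish, so $y$ is monotone, and $|\eta|^2=(\Delta v/\partial_yv)\,dy/ds$. The integral in \eqref{flow} is therefore at most $\max|\Delta v/\partial_yv|$.

On the other hand $\partial_xv(0,y)=0$, so the $y$-axis is horizontal. Its action over one period is
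\[
\int_0^1\frac{\Delta v}{\partial_yv}(0,y)\,dy=\big[\ln\partial_yv(0,y)\big]_0^1-\frac{\pi^2}{5}\int_0^1\frac{\sin^4(\pi y)}{\partial_yv(0,y)}\,dy<0,
\]
as the bracket vanishes. Running backwards over many periods gives $M=\infty$, and Corollary~\ref{cor.torus} applies.
\end{proof}

\end{document}
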